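\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathscr L}
\newcommand{\sK}{\mathscr K}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Jac}{\operatorname{Jac}}

\begin{document}
\title{Refined Severi degrees on arbitrary toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a product formula for the Severi degrees, and for their
Block--G\"ottsche refinements, of every polarized toric surface whose polygon
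has edges at least as long as the number of nodes. Each singular point
contributes a factor, which we compute for all cyclic quotient singularities
in terms of an explicit sum over permutations. This removes the
$h$-transversality and Gorenstein hypotheses from a theorem of Liu and
Osserman. We show that the bound on the edges is optimal, and we go beyond it
by finding further explicit factors which account for short edges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

G\"ottsche \cite{Go} conjectured that the number of $\delta$-nodal curves in a
sufficiently ample linear system on a smooth surface is a universal polynomial
in four Chern numbers. This was proved by Tzeng \cite{Tz} and by Kool, Shende
and Thomas \cite{KST}. The effect of singular points of the surface has mainly
been studied in the toric case. There Mikhalkin's correspondence theorem
\cite{Mi} is available, and the counts have a refinement due to Block and
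G\"ottsche \cite{BG}.

\begin{notn}\label{notn:N}
Let $\Delta$ be a convex lattice polygon. We write $|\Delta|$ for its number of
lattice points and $\ell(e)$ for the lattice length of an edge. On the
\emph{minimal resolution} of the toric surface $Y(\Delta)$, let $\sL$ be the
pullback of the polarization and $\sK$ the canonical class. Put
$[n]=(y^{n/2}-y^{-n/2})/(y^{1/2}-y^{-1/2})$. The refined Severi degree
$N^{\Delta,\delta}(y)$ counts possibly reducible tropical curves of degree
$\Delta$ and cogenus $\delta$ through $|\Delta|-1-\delta$ general points, a
vertex of multiplicity $n$ being weighted by $[n]$. We set
\[
\cN^\Delta(t)=\sum_{\delta\ge0}N^{\Delta,\delta}(y)\,t^\delta,
\qquad t=\sum_{n,k\ge1}n[k]^2q^{nk}.
\]
\end{notn}

The count does not depend on the points \cite{IM}. At $y=1$ it is the Severi
degree, the number of $\delta$-nodal curves in $(\mathbb C^*)^2$ with Newton
polygon $\Delta$ through the given number of general points. At $y=-1$ it is the
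tropical Welschinger number. For toric surfaces, the G\"ottsche--Yau--Zaslow
formula reads as follows.

\begin{thm}[\cite{Tz}]\label{thm:gyz}
Let $y=1$. There are power series $B_1,B_2,B_3$ in $q$ such that
\[
\cN^\Delta(t)\equiv (t/q)^{\chi(\sL)}B_1^{\sK^2}B_2^{\sL\cdot\sK}B_3
\pmod{q^{\delta+1}}
\]
if $Y(\Delta)$ is smooth and $\sL$ is sufficiently ample with respect to
$\delta$. Moreover $B_3^{-2}=\frac{dt}{dq}\prod_{n\ge1}(1-q^n)^{24}$.
\end{thm}

Building on work of Ardila and Block \cite{AB}, Liu and Osserman \cite{LO}
extended this to polygons with edges of length at least $\delta$ for which
$Y(\Delta)$ is Gorenstein and $\Delta$ is $h$-transverse, meaning that its
normals have integral or infinite slope. They found that an $A_{n-1}$ point
contributes the factor $\cP(q^n)/\cP(q)^n$, where
$\cP(q)=\prod_{k\ge1}(1-q^k)^{-1}$. The only other singularities of
$h$-transverse surfaces have type $\frac1n(1,1)$, and for these they obtained
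correction terms as sums over graphs. G\"ottsche and Kikwai \cite{GK} proved
refined multiplicativity results for the plane and rational ruled surfaces, and
conjectured a refined version of the results of \cite{LO}. The recent refined
polynomiality theorems of Ding and Ni \cite{DN} also assume
$h$-transversality.

In this paper we treat all toric surfaces and all $y$. The factors that appear
are built from a single family of rational functions. A vector $(b,a)$ with
$a>0$ has \textbf{height} $a$ and \textbf{slant} $b/a$.

\begin{defn}\label{defn:Lambda}
A \textbf{chain} is a word $\Gamma$ in primitive vectors of positive height, its
\textbf{steps}, whose slants are weakly increasing. We draw it as a broken line
from the origin. Let $M$ be its total height, $m_u$ the number of steps equal to
$u$, and $x_i$ the least integer such that $(x_i,i)$ lies on or to the right of
$\Gamma$. Set
\[
\Lambda(\Gamma)=\frac1{\prod_u m_u!}\sum_{\pi\in S_M}
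q^{\sum_{i=1}^M(x_i-x_{i-1})(i-\pi(i))}
\prod_{\substack{0<i<M\\ (x_i,i)\notin\Gamma}}
\frac1{(1-y^{-1})(1-yq^{\pi(i+1)-\pi(i)})}.
\]
For chains $uu'$ and $u_0u_1\cdots u_{r+1}$, set
\begin{gather*}
\lambda(u)=\lim_{m\to\infty}\frac{\Lambda(u^{m+1})}{\Lambda(u^m)},\qquad
Z(u,u')=\lim_{m\to\infty}\frac{\Lambda(u^mu'^m)}{\Lambda(u^m)\Lambda(u'^m)},\\
C(u_0,\dots,u_{r+1})=
\frac{Z(u_0,u_{r+1})\prod_{i=1}^rZ(u_i,u_i)}{\prod_{i=0}^rZ(u_i,u_{i+1})}.
\end{gather*}
\end{defn}

We will see that all of these lie in $1+q\ZZ[y^{\pm1}][[q]]$, and that the $m$th
term of each limit is correct modulo $q^{m+1}$.

We traverse $\partial\Delta$ clockwise and divide it into primitive steps. The
edge directions are then the rays of a fan $\Sigma(\Delta)$, which is a rotation
of the normal fan. Given a two-dimensional cone $\sigma$ of it, let
$u_0,\dots,u_{r+1}$ be the primitive generators of the rays in its minimal
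smooth subdivision, in clockwise order. After applying an element of
$SL_2(\ZZ)$ they form a chain, and we put $C_\sigma=C(u_0,\dots,u_{r+1})$. This
is $1$ if $\sigma$ is smooth. We can now state the main result.

\begin{thm}\label{thm:main}
The series $C_\sigma$ depends only on the singularity defined by $\sigma$. Put
$B_1=C((0,1),(1,2),(1,1))$ and $B_2=\lambda((1,2))$. There is a series $B_3$
such that, for every $\delta\ge1$ and every lattice polygon $\Delta$ with all
edges of length at least $\delta$,
\begin{equation}\label{eq:main}
\cN^\Delta(t)\equiv (t/q)^{\chi(\sL)}B_1^{\sK^2}B_2^{\sL\cdot\sK}B_3
\prod_{\sigma\in\Sigma(\Delta)}C_\sigma \pmod{q^{\delta+1}}.
\end{equation}
At $y=1$ the $B_i$ are the series of Theorem \ref{thm:gyz}.
\end{thm}

Thus the coefficient of $t^\delta$ in $\log\cN^\Delta(t)$ is a universal linear
function of the four Chern numbers of the minimal resolution and of the numbers
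of singularities of each type. An $A_{n-1}$ point has factor $\cP(q^n)/\cP(q)^n$
for every $y$ (Example \ref{ex:An}), so the main theorem of \cite{LO} is a
special case. In general the factor depends on $y$, and is not determined by the
order of the local group. For instance, with $s=y+y^{-1}$,
\[
C_{\frac13(1,1)}=1-3q+(s+4)q^2+\cdots,\qquad
C_{\frac15(1,2)}=1-4q+(s+5)q^2+\cdots.
\]
The bound on the edges cannot be lowered for any $\delta\ge2$.

\begin{prop}\label{prop:sharp}
Suppose that $\Delta$ has horizontal top and bottom edges, that the bottom edge
has length $\delta-1$, and that all other edges have length at least $\delta$.
Suppose that each row of lattice points above the bottom one has more than
$\delta$ points, and that the lowest of them has $r_1$. Then the coefficient of
$t^\delta$ on the right side of \eqref{eq:main} exceeds $N^{\Delta,\delta}(y)$
by $\binom{r_1-1}{\delta}>0$.
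\end{prop}

Short edges can nevertheless be handled by the same functions.

\begin{defn}\label{defn:run}
A \textbf{run} $E$ is a sequence of $k\ge1$ consecutive edges of $\Delta$, and
$\ell(E)$ is their total length. Let $u_1,\dots,u_k$ be their directions, and
$u_0,u_{k+1}$ those of the two neighboring edges. The run is
\textbf{contractible} if the boundary turns through less than $180^\circ$ from
$u_0$ to $u_{k+1}$. In that case an element of $SL_2(\ZZ)$ makes $u_0Eu_{k+1}$ a
chain, and we put
\[
C_E=\lim_{m\to\infty}
\frac{\Lambda(u_0^mEu_{k+1}^m)\,\Lambda(u_1^mEu_k^m)}
{\Lambda(u_0^mEu_k^m)\,\Lambda(u_1^mEu_{k+1}^m)}.
\]
We call $\Delta$ \textbf{$\delta$-round} if, whenever $F$ is a vertex or an edge
of length less than $\delta$, the arc made of $F$ and the $\delta$ steps on
either side of it turns through less than $180^\circ$.
\end{defn}

In a $\delta$-round polygon, every run of length less than $\delta$ is
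contractible. The polygons of Theorem \ref{thm:main} are $\delta$-round and have
no such runs, so the next theorem contains it. Other examples are the convex
hulls of the lattice points in a large disc, or in a large dilate of a rational
polygon.

\begin{thm}\label{thm:round}
The series $C_E$ does not depend on the choice of coordinates. If $\Delta$ is
$\delta$-round, then
\[
\cN^\Delta(t)\equiv (t/q)^{\chi(\sL)}B_1^{\sK^2}B_2^{\sL\cdot\sK}B_3
\prod_{\sigma\in\Sigma(\Delta)}C_\sigma\prod_{\ell(E)<\delta}C_E
\pmod{q^{\delta+1}}.
\]
\end{thm}

Here is an outline of the proof. The floor diagrams of \cite{BM} require
$h$-transversality, so in \S\ref{sec:paths} we start from Mikhalkin's lattice
paths and derive an exact formula valid for every polygon. We read his recursion
as reordering in the Lie algebra of the quantum torus, whose relation to refined
tropical counts is known from \cite{FS}. In \S\ref{sec:sides} we solve this
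recursion. The solution is modeled on the wall-crossing formula of Manschot,
Pioline and Sen \cite{MPS}, and it resembles Negu\c t's formulas in the shuffle
algebra \cite{Ne}. In \S\ref{sec:lagrange}, Lagrange inversion produces a main
term, which we study through its logarithm in the spirit of \cite{BCK,Li}. In
\S\ref{sec:deviation} we show that the remaining terms only see the top and
bottom of $\Delta$. The theorems follow in \S\ref{sec:proof} by computing in
several coordinate systems, which extends the rotation argument of \cite{LO}.
Examples are given in \S\ref{sec:examples}, and Appendix \ref{app} contains two
facts about polygons.

\section{Severi degrees via lattice paths}\label{sec:paths}

Points of the plane are written $(x,h)$. A \textbf{path} is a word whose steps
are integer vectors of positive height or vectors $(k,0)$ with $k>0$. The latter
have slant $+\infty$. A path is \textbf{convex} if its slants weakly increase.
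Let $\mathfrak g$ be the Lie algebra over $\QQ(y^{1/2})$ with a basis element
$e_v$ for each such vector and relations
\[
e_ve_{v'}-e_{v'}e_v=[\det(v,v')]\,e_{v+v'}.
\]
Each path $\gamma$ gives a monomial $e_\gamma\in U(\mathfrak g)$. By the
Poincar\'e--Birkhoff--Witt theorem, the convex paths, up to reordering parallel
steps, give a basis. If $\Gamma$ is convex with primitive steps, let
$c_\Gamma(\gamma)$ be the coefficient of $e_\Gamma$ in $e_\gamma$. It is
determined by its values on convex paths and the relation
\begin{equation}\label{eq:rec}
c_\Gamma(\cdots vv'\cdots)=c_\Gamma(\cdots v'v\cdots)
+[\det(v,v')]\,c_\Gamma(\cdots(v+v')\cdots).
\end{equation}
When $\det(v,v')>0$, both new paths lie weakly to the left of the old one. Hence
$c_\Gamma(\gamma)\in\ZZ[y^{\pm1/2}]$, and it vanishes unless $\gamma$ has the
same endpoint as $\Gamma$ and stays weakly to its right.

Place $\Delta$ so that its heights fill the interval $[0,M]$. \textbf{Row} $j$
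is the set of its lattice points of height $j$, and $r_j$ is their number. For a
set $S$ of rows, put $r(S)=\sum_{j\in S}r_j$. Removing the horizontal edges, or
the extreme vertices, splits $\partial\Delta$ into a left and a right
\textbf{side}. The left side is a chain $\Gamma_L$, and we let $\Gamma_R$ be the
left side of $-\Delta$.

\begin{thm}[{\cite[Theorem 2]{Mi}, \cite[\S2.3]{IM}}]\label{thm:paths}
Write $\bar\gamma$ for the word $\gamma$ read backwards. Then
\[
N^{\Delta,\delta}(y)=\sum_\gamma
c_{\Gamma_L(1,0)^{r_M-1}}(\gamma)\;c_{\Gamma_R(1,0)^{r_0-1}}(\bar\gamma),
\]
where $\gamma$ ranges over the paths with $|\Delta|-1-\delta$ steps.
\end{thm}

This is the lattice path algorithm for the ordering by $h+\varepsilon x$.
Indeed, \eqref{eq:rec} is the recursion for Mikhalkin's positive and negative
multiplicities, with a triangle of normalized area $n$ weighted by $[n]$. We now
eliminate the horizontal steps.

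\begin{notn}\label{notn:F}
Let $K\subseteq\{1,\dots,M-1\}$ and $J=\{0,\dots,M\}\setminus K$, and take
variables $w_j$ for $j\in J$. For a chain $\Gamma$ of height $M$, put
\[
\Lambda_{\Gamma,K}(w)=\sum_k c_\Gamma(\gamma_k)\prod_{j\in J}w_j^{k_j},
\]
where $k_j\ge0$, $k_0=k_M=0$, and $\gamma_k$ has vertices $(x_j+k_j,j)$ for
$j\in J$. Let $\Lambda^L_K=\Lambda_{\Gamma_L,K}$. Define $\Lambda^R_K$ likewise
from $\Gamma_R$, keeping the numbering of the rows of $\Delta$. We drop $K$ from
the notation when it is empty.

For $j\in J$ with predecessor $j^-$ and successor $j^+$ in $J$, put
$\alpha_j(k)=[k(j-j^-)]$ and $\beta_j(k)=[k(j^+-j)]$. Let $\alpha_0(k)$ and
$\beta_M(k)$ be $1$ for $k=1$ and $0$ otherwise. With $i,i',l$ ranging in $J$,
set
\[
F_j=w_jU_j=\sum_{k\ge1}\ \sum_{i\le j\le i'}\alpha_i(k)\beta_{i'}(k)
\prod_{i\le l\le i'}w_l^k.
\]
Each $U_j$ is a power series with nonzero constant term.
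\end{notn}

\begin{prop}\label{prop:exact}
For every lattice polygon,
\[
\cN^\Delta(t)=\sum_K t^{r(K)}\sum_{\substack{(m_j)_{j\in J}\\0\le m_j<r_j}}
t^{\sum m_j}\;[w^m]\;\Lambda^L_K\Lambda^R_K\prod_{j\in J}U_j^{r_j-1-m_j}.
\]
\end{prop}

\begin{proof}
Draw a path $\gamma$ of Theorem \ref{thm:paths} from the leftmost point of row
$0$. Let $J$ be the set of heights of its vertices, and $n_j$ its number of
horizontal steps in row $j$. To compute the first factor, move each horizontal
generator to the right end of $e_\gamma$ using
\[
e_{(k,0)}e_{(b,a)}=e_{(b,a)}e_{(k,0)}+[ka]e_{(b+k,a)}.
\]
A step $(k,0)$ in row $j$ is either absorbed by the rising step which starts in
some row $i'\ge j$, or it reaches the end. In the second case we need $k=1$, and
we put $i'=M$. In both cases it contributes $\beta_{i'}(k)$. There remains a
path $\gamma_L$ with one vertex in each row of $J$, weighted by
$c_{\Gamma_L}(\gamma_L)$.

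In the second factor, the same step is absorbed by the rising step which ends in
some row $i\le j$, or it reaches the bottom, where we put $i=0$. It contributes
$\alpha_i(k)$. There remains a path $\gamma_R$ starting at the rightmost point
of row $0$.

In row $l$, the vertex of $\gamma_R$ lies to the right of that of $\gamma_L$ by
the sum of $k$ over the horizontal steps with $i\le l\le i'$. Conversely, two
paths $\gamma_L,\gamma_R$ and an ordered list of triples $(k,i,i')$ in each row,
subject to this relation, determine a unique $\gamma$. So the paths with given
$J$ and $(n_j)$ contribute the coefficient of $\prod w_j^{r_j-1}$ in
$\Lambda^L_K\Lambda^R_K\prod F_j^{n_j}$. They have $|J|-1+\sum n_j$ steps, and
therefore cogenus $r(K)+\sum m_j$ with $m_j=r_j-1-n_j$.
\end{proof}

\section{Formulas for the sides}\label{sec:sides}

We next compute the series $\Lambda_\Gamma(w)$, and factor their specializations
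over edges, vertices and runs.

\begin{lem}\label{lem:side}
The constant term of $\Lambda_\Gamma(w)$ is $1$. If $\Gamma=\Gamma_1\Gamma_2$
and $\Gamma_1$ has height $j\in J$, then $\Lambda_{\Gamma,K}|_{w_j=0}$ is the
product of the corresponding series for $\Gamma_1$ and $\Gamma_2$.
\end{lem}

\begin{proof}
For the first claim, put $t=0$ in Proposition \ref{prop:exact} for a wide
polygon with left side $\Gamma$ and vertical right side, and use
$N^{\Delta,0}=1$.

For the second, a path with $k_j=0$ splits as $\gamma_1\gamma_2$ at the endpoint
of $\Gamma_1$. Expand $e_{\gamma_1}$ and $e_{\gamma_2}$ in convex paths. A pair
of these contributes only if its concatenation stays weakly to the right of
$\Gamma$. The concatenation touches $\Gamma$ at the junction, so it is convex
there as well. It therefore contributes only if it equals $\Gamma$.
\end{proof}

\begin{prop}\label{prop:closed}
We have $\Lambda(\Gamma)=\Lambda_\Gamma(q,\dots,q)$. In particular
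$\Lambda(\Gamma)\in1+q\ZZ[y^{\pm1}][[q]]$.
\end{prop}

\begin{proof}
First let $\Gamma$ be a single step $u=(b,a)$. Let $\gamma=v_1\cdots v_n$ have
steps of positive height with sum $u$. For $\pi\in S_n$ write
$p_i=v_{\pi(1)}+\dots+v_{\pi(i)}$. We claim that $c_u(\gamma)$ equals
\[
\frac1{(y^{1/2}-y^{-1/2})^{n-1}}\sum_{\pi\in S_n}
y^{\frac12\sum_{i<k}\det(v_{\pi(i)},v_{\pi(k)})}
\prod_{i=1}^{n-1}\bigl(\mathbf 1_{\det(p_i,u)>0}-\mathbf 1_{\pi(i)>\pi(i+1)}\bigr).
\]
Exchange two adjacent steps $v,v'$ of $\gamma$, and match the terms in which the
vectors are arranged in the same order. Matched terms differ only when $v$ and
$v'$ are adjacent in that arrangement. The factor between them then differs by
$1$ for the order $vv'$ and by $-1$ for the order $v'v$. Adding these two cases
shows that the expression satisfies \eqref{eq:rec}.

The expression is $1$ for $n=1$. Suppose that $\gamma$ is convex and $n>1$. As
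$u$ is primitive, no $v_i$, and no $p_i$ with $0<i<n$, is parallel to $u$. If
the maximum of $\det(p_i,u)$ is positive and is attained at $i$, then
$\det(v_{\pi(i)},u)>0>\det(v_{\pi(i+1)},u)$. Convexity gives $\pi(i)>\pi(i+1)$,
so the $i$th factor vanishes. Otherwise the minimum is negative, and the factor
at the minimum vanishes in the same way. This proves the claim.

Now sum $c_u(\gamma)\prod z_i^{b_i}$ over the paths $\gamma=(b_1,1)\cdots(b_a,1)$.
For fixed $\pi$ write $p_i=(x_i+k_i,i)$. Since
$\sum_{0<i<a}x_i=(a-1)(b+1)/2$, the exponent of $y$ is $(a-1)/2+\sum k_i$. Also
$\det(p_i,u)>0$ exactly when $k_i\ge0$. Put $\zeta=yz_{\pi(i)}/z_{\pi(i+1)}$.
The sum over $k_i$ is $\sum_{k\ge0}\zeta^k$ if $\pi(i)<\pi(i+1)$, and
$-\sum_{k<0}\zeta^k$ otherwise. Either way it is the expansion of $1/(1-\zeta)$
in the variables $w_j=z_j/z_{j+1}$. For $\Gamma=u$ this gives
\[
\Lambda_\Gamma(w)=\frac1{\prod m_u!}\sum_{\pi}
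\prod_i\Bigl(\frac{z_{\pi(i)}}{z_i}\Bigr)^{x_i-x_{i-1}}
\prod_{(x_i,i)\notin\Gamma}\frac1{(1-y^{-1})(1-yz_{\pi(i)}/z_{\pi(i+1)})}.
\]

For $\Gamma=u_1\cdots u_n$, the number $(\prod m_u!)\,c_\Gamma(\gamma)$ is the
sum of $\prod_i c_{u_i}(\gamma_i)$ over all ways to distribute the steps of
$\gamma$ into subsequences $\gamma_1,\dots,\gamma_n$. Indeed, this sum is the
convolution of the linear forms $c_{u_i}$ for the coproduct of $U(\mathfrak g)$,
and the two sides agree on convex paths. The displayed formula follows for every
$\Gamma$. Finally, put $z_i=q^{-i}$.
\end{proof}

\begin{prop}\label{prop:product}
The limits defining $\lambda$, $Z$ and $C_E$ exist, and their $m$th terms are
correct modulo $q^{m+1}$. We have $C_E\equiv1\pmod{q^{\ell(E)+1}}$. Let $\Gamma$
be a chain with at least $\delta$ steps and with edges $e_0,\dots,e_n$ in
directions $u_0,\dots,u_n$. Then, modulo $q^{\delta+1}$,
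\begin{align*}
\log\Lambda(\Gamma)\equiv{}&
\sum_{i=0}^n\bigl(\ell(e_i)\log\lambda(u_i)-\log Z(u_i,u_i)\bigr)
+\sum_{i=0}^{n-1}\log Z(u_i,u_{i+1})\\
&+\sum_{0<i\le k<n}\log C_{e_i\cdots e_k}+\theta^-+\theta^+.
\end{align*}
Here $\theta^-$ depends only on the first $\delta$ steps and vanishes if they
are equal, and likewise for $\theta^+$ and the last $\delta$ steps.
\end{prop}

\begin{proof}
Put $W(v)=\log\Lambda(v)$, and for $n\ge2$ put
\[
W(v_1\cdots v_n)=\log\frac{\Lambda(v_1\cdots v_n)\Lambda(v_2\cdots v_{n-1})}
{\Lambda(v_1\cdots v_{n-1})\Lambda(v_2\cdots v_n)},
\]
where the empty chain has $\Lambda=1$. Then $\log\Lambda(\Gamma)=\sum W(A)$,
summed over the nonempty intervals $A$ of the word $\Gamma$. By Lemma
\ref{lem:side}, the version of $W(v_1\cdots v_n)$ in the variables $w_j$
vanishes when $w_j=0$ at any of the $n-1$ junctions. Hence
$W(v_1\cdots v_n)=O(q^{n-1})$. It follows that
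\[
\log\lambda(u)=\sum_{i\ge1}W(u^i),\qquad \log Z(u,u')=\sum_{i,k\ge1}W(u^iu'^k),
\]
and that $\log C_E$ is a signed sum of terms $W(u^iEu'^k)$ with $i,k\ge1$. This
proves the first two assertions.

Suppose that $\ell(e_0),\ell(e_n)\ge\delta$. The formula, with $\theta^\pm=0$,
follows from these expansions if $n\le1$. For larger $n$, the ratio defining
$C_{e_1\cdots e_{n-1}}$ may be computed modulo $q^{\delta+1}$ with the exponents
$\ell(e_0)$ and $\ell(e_n)$ in place of $m$. One of its four chains is then
$\Gamma$, and the others have fewer edges, so the formula follows by induction.

In general, apply this case to $u_0^\delta\Gamma u_n^\delta$. An interval of at
most $\delta+1$ steps meets at most one of the added parts. Those meeting the
first part contribute an amount that depends only on the first $\delta$ steps of
$\Gamma$, and that is $\delta\log\lambda(u_0)$ if these steps are equal. The
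other end is similar.
\end{proof}

\section{Lagrange inversion and the main term}\label{sec:lagrange}

Take a variable $t_j$ for each row. Given $K$, let $w(t)$ be the power series
solution of the equations $F_j(w)=t_j$ for $j\in J$. Evaluating at $w(t)$, put
\[
\Jac=\det\Bigl(w_i\frac{\partial\log F_j}{\partial w_i}\Bigr)_{i,j\in J},\qquad
H_K=\frac{\prod_{j\in J}U_j^{r_j-1}}{\Jac},\qquad
X_K=\Lambda^L_K\,\Lambda^R_K\,H_K.
\]
Good's inversion formula \cite{Gd} says that
$[t^m]\,G/\Jac=[w^m]\,G\prod U_j^{-m_j}$ for any power series $G(w)$. Let
$\Pi_j$ be the operator which keeps the monomials divisible by $t_j^{r_j}$.
Write $\Pi_S=\prod_{j\in S}\Pi_j$ and $t_K^r=\prod_{j\in K}t_j^{r_j}$. Then
Proposition \ref{prop:exact} says that $\cN^\Delta(t)$ is obtained from
\begin{equation}\label{eq:trunc}
\sum_K t_K^r\prod_{j\notin K}(1-\Pi_j)\,X_K
\end{equation}
by setting every $t_j$ equal to $t$. We call $X=X_\emptyset$ the \textbf{main
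term}.

A \textbf{cut row} for $\Lambda^L_K$ or $\Lambda^R_K$ is a row $j\in J$ which
contains a lattice point of the corresponding side. Every $j\in J$ is a cut row
for $H_K$.

\begin{lem}\label{lem:cut}
Let $f$ be one of the three factors of $X_K$, and $j$ a cut row for it. Then
$f|_{t_j=0}=f^{<j}f^{>j}$. Here $f^{<j}$ is a series in the $t_i$ with $i<j$,
and it depends only on the parts of $K$ and $\Delta$ at heights at most $j$. For
a side factor, only that side of $\Delta$ matters. The constant term of $f^{<j}$
is $1$ if $K$ has no element below $j$. The symmetric statements hold for
$f^{>j}$.
\end{lem}

\begin{proof}
Setting $t_j=0$ means setting $w_j=0$. Then $F_i$ involves only data below row
$j$ if $i<j$, and only data above it if $i>j$, so the equations decouple. The
series $U_j$ becomes the product of $\sum_{i\le j}\alpha_i(1)\prod_{i\le l<j}w_l$
and the analogous sum above row $j$. The $j$th row of the matrix defining $\Jac$
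becomes a unit vector, and the complementary minor is block diagonal. This
settles $H_K$, and Lemma \ref{lem:side} settles the side factors.
\end{proof}

From now on we fix $\delta\ge1$. Unless stated otherwise, $\equiv$ means
equality up to terms of degree greater than $\delta$ in $q$, or in the $t_j$.

\begin{lem}\label{lem:bulk}
There are series $\mu,\mu'$ and $\epsilon_j=O(q^j)$, independent of $M$, with
the following property. If $K=\emptyset$, $M\ge\delta$ and all $t_j=t$, then
\[
\log(w_j/q)\equiv\epsilon_j+\epsilon_{M-j},\qquad \log\Jac\equiv\mu M+\mu'.
\]
\end{lem}

\begin{proof}
Keep the $t_i$ distinct at first. Consider a monomial of $\log\Jac$ or of
$\log U_j$, and let $T$ be the set of indices occurring in it. By the preceding
proof $T$ is an interval, and in the second case so is $T\cup\{j\}$. Setting the
other variables to zero shows that the coefficient does not change when $M$
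changes or all indices are translated, provided that we record whether $T$
contains the row $0$ or the row $M$. In degree at most $\delta$ it cannot
contain both. An interval of $n\le\delta$ rows has $M-n$ positions containing
neither, and this gives the formula for $\Jac$.

Now compare $\log U_j$ with its analogue for the system indexed by all of $\ZZ$,
with $\alpha_i(k)=\beta_i(k)=[k]$. There $F_j(q,q,\dots)=t$, so the solution at
$t_i=t$ is $w_i=q$, and $U_j=t/q$. The two series differ only in the monomials
that reach row $0$ or row $M$. Up to degree $\delta$, those of the first kind do
not depend on $M$, and they are divisible by $t_0\cdots t_{j-1}$. Those of the
second kind are symmetric. Since $w_j=t/U_j$, the result follows.
\end{proof}

\begin{prop}\label{prop:mainterm}
There are universal series $\kappa,\epsilon$ with the following property. If
both sides of $\Delta$ have at least $\delta$ steps and all $t_j=t$, then
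\[
\log X\equiv|\Delta|\log(t/q)+\kappa M+\epsilon\,(r_0+r_M)
+\log\Lambda(\Gamma_L)+\log\Lambda(\Gamma_R)
\]
up to four terms, each depending only on the lowest $\delta$ steps or only on
the highest $\delta$ steps of one side.
\end{prop}

\begin{proof}
By Lemma \ref{lem:bulk},
\[
\log H\equiv(|\Delta|-M-1)\log(t/q)-\mu M-\mu'
-\sum_{j=0}^\delta\epsilon_j(r_j+r_{M-j}-2).
\]
For $j\le\delta$, the number $r_j-r_0$ is a sum of two terms, determined by the
lowest $\delta$ steps on the left and on the right. The top is similar, so
$\log H$ has the required form.

It remains to compare $\log\Lambda_\Gamma(w)$ with $\log\Lambda(\Gamma)$ for a
side $\Gamma$. Let $w^k$ be a monomial of the former, of degree $|k|$, and let
$i\le i'$ be the extreme indices occurring in it. By Lemma \ref{lem:side}, every
cut row in $[i,i']$ occurs in it, and its coefficient depends only on the part
of $\Gamma$ up to the first cut row above $i'$. By Lemma \ref{lem:bulk},
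\[
w^k\equiv q^{|k|}(1+\xi)(1+\xi'),
\]
where $\xi=\exp(\sum k_j\epsilon_j)-1=O(q^i)$ and similarly $\xi'=O(q^{M-i'})$.

The order of $q^{|k|}\xi$ is at least the number of cut rows in $[0,i']$. So
this term is negligible unless $i'$ is below the end of the $\delta$th step, and
the sum of all such terms depends only on the lowest $\delta$ steps. The terms
$q^{|k|}\xi'$ are symmetric. The order of $q^{|k|}\xi\xi'$ is at least the total
number of cut rows, which exceeds $\delta$.
\end{proof}

\section{Deviation from the main term}\label{sec:deviation}

The sum \eqref{eq:trunc} differs from $X$ in low degree because some rows are
short. We control this under the following hypotheses. Let $\ch(h)$ be the
length of the horizontal chord of $\Delta$ at height $h$. It is a concave
function.

\begin{defn}\label{defn:adm}
The bottom of $\Delta$ is \textbf{wide} if it is an edge of length at least
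$\delta$, and \textbf{narrow} otherwise. The \textbf{foot} of $\Delta$ is the
bottom together with the lowest $\delta$ steps of each side. We use the same
terms for the top, with \textbf{head} in place of foot. We call $\Delta$
\textbf{admissible} if the following hold.
\begin{itemize}
\item[(a)] Each side has at least $\delta$ steps.
\item[(b)] If the bottom is narrow then $\ch(\delta)\ge\delta$. If the top is
narrow then $\ch(M-\delta)\ge\delta$. If both are narrow then $M\ge2\delta$.
\item[(c)] If the chord at an integer height $j$ has length at least $1$ and
neither of its endpoints is a lattice point, then $r_{j-1}+r_{j+1}\ge3$.
\end{itemize}
\end{defn}

To reach the optimal bound on the edges we need one cancellation.

\begin{lem}\label{lem:cancel}
Suppose that no row is empty, that $0<j<M$, and that $r_{j-1}+r_{j+1}\ge3$. Then
the coefficient of the monomial $t_j^{r_j}$ in $X$ is the constant term of
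$X_{\{j\}}$.
\end{lem}

\begin{proof}
Put $\nu=r_{j-1}+r_{j+1}-2\ge1$. Set $w_j=w$ and all other $w_i=0$. Then
\[
U_{j\pm1}=1+w,\qquad
U_j=\sum_{k\ge1}[k]^2w^{k-1}=\frac{1+w}{(1-w)(1-yw)(1-w/y)},
\]
and the other $U_i$ are $1$. So the coefficient in question is the residue at
$0$ of
\[
\Omega=w^{-r_j}(1+w)^{\nu-1}(1-w)(1-yw)(1-w/y)\,
\Lambda^L(w)\Lambda^R(w)\,\frac{dw}w .
\]
Write $\Lambda^L(w)=\sum c_kw^k$, with $c_k=0$ for $k<0$. Let $\rho_L$ be the
constant term of $\Lambda^L_{\{j\}}$, and let $m_L=x_{j-1}+x_{j+1}-2x_j$. By
\eqref{eq:rec},
\[
c_k-c_{m_L-k}=[2k-m_L]\rho_L\qquad(k\in\ZZ).
\]
Hence $\Lambda^L(w)$ differs by a polynomial from
\[
\frac{\rho_L}{y^{1/2}-y^{-1/2}}
\Bigl(\frac{y^{-m_L/2}}{1-yw}-\frac{y^{m_L/2}}{1-w/y}\Bigr).
\]
As $(1-yw)(1-w/y)$ annihilates $\sum_{k\in\ZZ}[2k-m_L]w^k$, we also get the
identity of rational functions $\Lambda^L(w)=w^{m_L}\Lambda^L(1/w)$. The same
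holds on the right, and $m_L+m_R=2r_j-2-\nu$. It follows that $\Omega$ is
invariant under $w\mapsto1/w$. Its poles are among $0,\infty,y,1/y$, so
\[
\operatorname{Res}_0\Omega=-\operatorname{Res}_{1/y}\Omega
=y^{r_j-1-(m_L+m_R)/2}(1+y^{-1})^\nu\rho_L\rho_R=[2]^\nu\rho_L\rho_R.
\]
For $K=\{j\}$ the constant terms of $U_{j\pm1}$ are $[2]$, and those of $\Jac$
and the other $U_i$ are $1$. So this is the constant term of $X_{\{j\}}$.
\end{proof}

\begin{prop}\label{prop:deviation}
If $\Delta$ is admissible and all $t_j=t$, then $\cN^\Delta(t)\equiv XT^-T^+$.
Here $T^-$ depends only on the foot and is $1$ if the bottom is wide, and
likewise for $T^+$ and the head.
\end{prop}

\begin{proof}
The quotient of \eqref{eq:trunc} by $X$ is $\sum_S R_S$, where $S$ ranges over
sets of rows and
\[
R_S=X^{-1}\sum_{K\subseteq S\setminus\{0,M\}}(-1)^{|S\setminus K|}\,
t_K^r\,\Pi_{S\setminus K}X_K.
\]
The series $R_S$ has order at least $r(S)$, so we may assume $r(S)\le\delta$.

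Let $I^-$ consist of the lowest $\delta$ rows if the bottom is narrow, and be
empty otherwise. Define $I^+$ similarly at the top. These sets are disjoint. By
(b) and concavity, $\ch(j)\ge j$ on $I^-$, $\ch(j)\ge M-j$ on $I^+$, and
$\ch(j)\ge\delta$ on the other rows. In particular no row is empty. If one of
the other rows has $r_j\le\delta$, then $r_j=\delta$ and its chord has no
lattice endpoint. It can occur only in $S=\{j\}$, and $R_{\{j\}}\equiv0$ by (c)
and Lemma \ref{lem:cancel}. We may therefore assume that $S=S^-\cup S^+$ with
$S^\pm\subseteq I^\pm$.

The key estimate is that, for $j\in I^-$, \emph{each side has at most $r_j$
lattice points of height at most $j$}. Indeed, $\ch(j)\ge j$ gives $r_j\ge j$,
and it gives $r_j\ge j+1$ if the side has a lattice point in row $j$. The
symmetric estimate holds on $I^+$.

Put $d=\delta+1-r(S)$, and suppose $S^-\ne\emptyset$. For each of the three
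factors $f$, select the $d$ lowest cut rows above $S^-$. Each side has at least
$\delta+1$ lattice points, so the estimate shows that these rows exist and lie
strictly below $S^+$. It also shows that, for a side factor, they are no higher
than the end of the $\delta$th step of that side. For $H$ they are no higher
than the rows selected for either side. Let $j$ be the highest row selected for
$f$. Writing $K^\pm=K\cap S^\pm$, put
\[
g_f=\frac{f_{K^-}}{f_\emptyset|_{t_{S^-}=0}}\Bigg|_{t_j=0}.
\]
By Lemma \ref{lem:cut}, $g_f$ involves only variables below row $j$, and it
depends on $\Delta$ only through the foot. The same lemma shows that
$f_K-g_f\cdot f_{K^+}|_{t_{S^-}=0}$ vanishes at $t_i=0$ for each selected row
$i$. So it is divisible by the product of these $d$ variables.

Let $G^-_{K^-}$ be the product of the three $g_f$, or $1$ if $S^-$ is empty.
Define $G^+_{K^+}$ symmetrically. Let $\mathfrak a$ be the ideal generated by
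the $t_i$ with $i\notin S$. We have shown that
\[
X_K\equiv G^-_{K^-}\,G^+_{K^+}\cdot X|_{t_S=0}\pmod{\mathfrak a^d}.
\]
On the right, the variables indexed by $S^\pm$ occur only in $G^\pm$. Moreover
$t_K^r\Pi_{S\setminus K}$ maps $\mathfrak a^d$ to series of order at least
$r(S)+d$. Hence $R_S-P^-P^+$ has order at least $r(S)+d=\delta+1$, where
\[
P^\pm=(G^\pm_\emptyset)^{-1}\sum_{K^\pm}(-1)^{|S^\pm\setminus K^\pm|}\,
t^r_{K^\pm}\,\Pi_{S^\pm\setminus K^\pm}G^\pm_{K^\pm}.
\]
The same argument for $S^\pm$ alone, with the same $d$, shows that
$R_{S^\pm}-P^\pm$ has order at least $r(S^\pm)+d$. Since $P^\pm$ has order at
least $r(S^\pm)$, we obtain $R_S\equiv R_{S^-}R_{S^+}$. The case $S=S^-$ shows
that $R_{S^-}$ depends, up to degree $\delta$, only on the foot, and the head is
similar. We may thus take $T^\pm=\sum_{S\subseteq I^\pm}R_S$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

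So far our formulas depend on which direction is horizontal, whereas
$\cN^\Delta(t)$ is invariant under $GL_2(\ZZ)$. We now use this invariance.
Recall from \cite{Fu} that $\chi(\sL)=|\Delta|$, that
$-\sL\cdot\sK=\sum_e\ell(e)$, and that $\sK^2$ is $12$ minus the number of
two-dimensional cones of the resolved fan.

Call a vertex \textbf{internal} if it is not at the top or bottom. Call a run
\textbf{lateral} if it lies in one side together with both its neighbors.
Propositions \ref{prop:product}, \ref{prop:mainterm} and \ref{prop:deviation}
give, for admissible $\Delta$,
\begin{equation}\label{eq:sum}
\begin{split}
\log\cN^\Delta(t)\equiv{}&|\Delta|\log(t/q)+\sum_e\ell(e)\phi(u_e)
+\sum_{p\text{ internal}}z(\sigma_p)\\
&+\sum_{E\text{ lateral}}\log C_E+\Theta^-+\Theta^+.
\end{split}
\end{equation}
Here $u_e$ is the direction of $e$, and $\sigma_p$ is the cone of the vertex $p$.
We have $\phi(\pm1,0)=\epsilon$, and $\phi(\pm u)=\log\lambda(u)+\kappa a/2$ if
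$u$ has height $a>0$. If $\pm\sigma$ is spanned by the chain $uu'$, then
\[
z(\sigma)=\log Z(u,u')-\tfrac12\log Z(u,u)-\tfrac12\log Z(u',u').
\]
The factor $C_E$ is computed in the given coordinates, up to sign. The term
$\Theta^-$ depends only on the foot. If the bottom is wide, it is a sum of two
terms, each depending only on the lowest $\delta$ steps of one side. When those
steps are equal, we denote such a term by $z(\sigma_p)$, where $p$ is the bottom
vertex of that side. The same applies to $\Theta^+$.

Call the foot \textbf{plain} if the bottom and its two neighbors are edges of
length at least $\delta$, and similarly for the head. Call $\Delta$
\textbf{framed} if both are plain and its horizontal edges are longer than
$\delta$. A framed polygon is admissible, and for it $\Theta^\pm$ simply extend
the sum of the $z(\sigma_p)$ to all vertices.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:round}]
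\emph{Step 1: the edges.} A large parallelogram with directions $(1,0)$ and $u$
is framed, and it is also framed in coordinates where $u$ is horizontal.
Lengthening its edges of direction $\pm u$ and comparing the two instances of
\eqref{eq:sum} gives $\phi(u)\equiv\phi(1,0)$. As $\lambda((0,1))=1$, this
constant is $\kappa/2$. Taking $u=(1,2)$ then shows that it is $-\log B_2$.

\emph{Step 2: the vertices.} Let $\Sigma$ be a complete fan with a pair of
opposite rays. Choose $\Delta$ with fan $\Sigma$ and all edges longer than
$\delta$, and put
\[
c(\Sigma)=\log\cN^\Delta(t)-\chi(\sL)\log(t/q)-(\sL\cdot\sK)\log B_2
\pmod{q^{\delta+1}}.
\]
In any coordinates where $\Delta$ is framed, this is $\sum_\sigma z(\sigma)$.
So it depends only on $\Sigma$, and it is invariant under $GL_2(\ZZ)$.

Let $\Sigma'$ be obtained by subdividing a cone $\sigma$ so that its rays become
$u_0,\dots,u_{r+1}$. The expression $\sum z(\sigma)$ shows that
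$c(\Sigma)-c(\Sigma')$ is the same for any two fans which contain $\sigma$ and
share a pair of opposite rays. Two fans containing $\sigma$, each with some pair
of opposite rays, can both be compared with their common refinement. So the
difference depends only on the subdivided cone, up to $GL_2(\ZZ)$. We may
compute it in any coordinates where $u_0\cdots u_{r+1}$ is a chain, using a fan
with rays $(\pm1,0)$. We find
\[
c(\Sigma)-c(\Sigma')\equiv\log C(u_0,\dots,u_{r+1}).
\]
As $\delta$ is arbitrary, $C_\sigma$ depends only on the singularity.

It also follows that blowing up a smooth cone lowers $c$ by $\log B_1$, while it
lowers $\sK^2$ by $1$. Any two smooth complete fans have a common refinement
obtained from each by blowups. So $c-\sK^2\log B_1$ is constant on the smooth
fans under consideration, and we call it $\log B_3$. Its values for different
$\delta$ are compatible, since they can be read off from large squares. We obtain
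\begin{equation}\label{eq:c}
c(\Sigma)\equiv\sK^2\log B_1+\log B_3+\sum_\sigma\log C_\sigma.
\end{equation}
We use \eqref{eq:c} to define $c(\Sigma)$ for all complete fans. It is a
constant plus a sum of contributions from the cones.

\emph{Step 3: the runs.} Take two coordinate systems in which a run $E$ and its
two neighboring steps form a chain. By Lemma \ref{lem:close}, this arc lies in a
polygon which is framed in both systems, and whose edges outside $E$ are longer
than $\delta$. By \eqref{eq:sum} and Steps 1 and 2, the sum of $\log C_{E'}$ over
the subruns $E'$ of $E$ is the same in both systems. By induction on the number
of edges, so is $C_E$.

\emph{Step 4: the foot and head.} Suppose that all runs of $\Delta$ of length
less than $\delta$ are contractible. Let $D(\Delta)$ be the difference of the
logarithms of the two sides in Theorem \ref{thm:round}. It is invariant under
$SL_2(\ZZ)$. If $\Delta$ is admissible, with fan $\Sigma$, then
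\[
D(\Delta)\equiv\Theta^-+\Theta^++\sum_{p\text{ internal}}z(\sigma_p)-c(\Sigma)
-\sum_{\substack{E\text{ not lateral}\\ \ell(E)<\delta}}\log C_E.
\]
Let $\Sigma^*$ be $\Sigma$ with the rays $(\pm1,0)$ added. Then $c(\Sigma^*)$ is
the sum of $z$ over its cones, and $c(\Sigma)-c(\Sigma^*)$ is a sum of
contributions from the cones which were subdivided. Each run in the last sum
meets exactly one of the bottom and the top, and lies with its two neighboring
steps in the foot or the head accordingly. Therefore
\[
D(\Delta)\equiv D^-+D^+,
\]
where $D^-$ depends only on the foot and vanishes if it is plain, and likewise
for $D^+$. If the bottom is wide, then $D^-=D^-_L+D^-_R$. Each of these terms
depends only on the lowest $\delta$ steps of one side, and vanishes if they are
equal. In particular $D\equiv0$ for framed polygons.

Now let $\Delta$ be $\delta$-round. By Proposition \ref{prop:adm} we may assume
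that it is admissible. We show that $D^-\equiv0$; the argument for $D^+$ is the
same.

Suppose first that the bottom is narrow, and let $A$ be the foot. It turns
through less than $180^\circ$, so all its steps lie strictly on one side of the
line spanned by some primitive vector $u$. Use Lemma \ref{lem:close} to complete
$A$ to a polygon $\Delta'$ with edges in the directions $(1,0)$ and $\pm u$, all
edges other than the inner edges of $A$ being longer than $\delta$. Then
$\Delta'$ has the same foot as $\Delta$, and it has a plain head, so it satisfies
(a) and (b). It also has $\ch(2)\ge2$: this follows from $\ch(\delta)\ge\delta$,
by concavity if $\delta\ge2$ and by linearity on $[0,2]$ if $\delta=1$. So
$r_j\ge2$ for all $j\ge2$, which gives (c). Hence $D(\Delta')\equiv D^-$. But
$\Delta'$ is framed in coordinates where $u$ is horizontal, so $D^-\equiv0$.

If the bottom is wide, apply the same construction to the arc made of one step
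of the bottom and the lowest $\delta$ steps of the left side. Now $\Delta'$ is
admissible because both its horizontal edges are longer than $\delta$, and the
lowest edge of its right side is also longer than $\delta$. Thus
$D^-_L\equiv D(\Delta')\equiv0$. Similarly $D^-_R\equiv0$.

This proves Theorem \ref{thm:round} and \eqref{eq:main}. At $y=1$, compare
\eqref{eq:main} with Theorem \ref{thm:gyz} on $\mathbb P^2$ and
$\mathbb P^1\times\mathbb P^1$ with large polarizations. The vectors
$(\sK^2,\sL\cdot\sK,1)$ span $\QQ^3$, so the series $B_i$ agree.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Only row $0$ has at most $\delta$ points, so \eqref{eq:trunc} gives
$\cN^\Delta(t)\equiv X-\Pi_0X$. When all variables but $w_0$ vanish, we have
$U_1=1+w_0$, and the other $U_j$ and the side factors are $1$. So
$\Pi_0X\equiv\binom{r_1-1}{\delta}t^\delta$.

It remains to see that $X$ is congruent to the right side of \eqref{eq:main}.
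Widen $\Delta$ by a horizontal segment of length $k$. The logarithms of both
expressions are affine functions of $k$. They agree for large $k$ by Theorem
\ref{thm:main} and \eqref{eq:trunc}, and hence also for $k=0$.
\end{proof}

\begin{rem}
For a large rectangle of width $k$ and height $M$ we have
$\cN^\Delta(t)\equiv\prod U_j^k/\Jac$. Comparing the factors independent of $k$
gives, with $K=\emptyset$ and all $t_j=t$,
\[
B_3=\lim_{M\to\infty}(q/t)^{M+1}B_1^{-8}B_2^{2M}/\Jac=1+6q+\cdots.
\]
For $y\ne1$ we do not identify this with the expression in theta functions
conjectured in \cite{GS}. We also make no claim that the non-Gorenstein factors
$C_\sigma$ are modular.
\end{rem}

\begin{rem}
Proposition \ref{prop:sharp} shows that Theorem \ref{thm:main} is optimal among
statements that assume a lower bound on all edges. Particular surfaces, such as
$\mathbb P^2$, satisfy better bounds \cite{KS}, so roundness is not a necessary
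condition.
\end{rem}

\section{Examples of small cogenus}\label{sec:examples}

We continue to write $s=y+y^{-1}$. Note that $\Lambda$ is unchanged by the shear
$(x,h)\mapsto(x+h,h)$.

\begin{ex}\label{ex:An}
If all steps have height $1$, the product in Definition \ref{defn:Lambda} is
empty, and $\Lambda$ does not involve $y$. We have $\Lambda((i,1)^m)=1$, and
$\Lambda((0,1)^m(n,1)^m)$ is the Gaussian binomial coefficient $\binom{2m}m$ in
the variable $q^n$. Its limit is $\cP(q^n)$. The resolution of $A_{n-1}$ has rays
$(0,1),(1,1),\dots,(n,1)$, so $C_{A_{n-1}}=\cP(q^n)/\cP(q)^n$.
\end{ex}

\begin{ex}
Let $u=(0,1)$ and $v_n=(2n+1,2)$. By the proof of Proposition \ref{prop:closed},
$\Lambda(u^mv_n^{m'})$ is a sum over the ways to choose $m'$ disjoint pairs in
$\{1,\dots,m+2m'\}$, normalized by a power of $q$. A pair $i<k$ has weight
\[
q^{-(n+1)i-nk}\,\frac{1+q^{k-i}}{(1-yq^{k-i})(1-y^{-1}q^{k-i})}.
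\]
Modulo $q^3$ one finds
\begin{gather*}
Z(u,v_0)=Z(v_0,(1,1))=1+2q+(2-s)q^2,\qquad Z(v_0,v_0)=1+2q-3(s+1)q^2,\\
Z(u,v_1)=1+q^2,\qquad Z(u,v_n)=1\quad(n\ge2),\\
B_1=1-q-(s+3)q^2,\qquad B_2=1+(s+3)q+(s^2-2)q^2.
\end{gather*}
The last two agree with the expansions in \cite{GS}. The resolution of
$\frac1{2n+1}(1,n)$ has rays $(0,1),\dots,(n,1),v_n$. So, to all orders,
\[
C_{\frac1{2n+1}(1,n)}=\frac{Z(u,v_n)}{\cP(q)^n\,Z(u,v_0)}.
\]
For $n=1,2$ this gives the expansions stated in the introduction. At $y=1$ we
get $\log C_{\frac13(1,1)}=-3t+\frac{39}2t^2+\cdots$. This agrees with the last
example of \cite{LO}, once the Chern numbers used there are converted to those
of the minimal resolution.
\end{ex}

\begin{ex}
The triangle with vertices $(0,0),(0,2),(10,4)$ has all edges of length $2$. Its
surface has one $A_4$ point and two points of type $\frac15(1,2)$, so it is not
$h$-transverse in any coordinates. We have $\chi(\sL)=14$, $\sL\cdot\sK=-6$ and
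$\sK^2=1$. At $y=1$, Theorem \ref{thm:main} gives $N^{\Delta,1}=46$ and
$N^{\Delta,2}=782$. A direct evaluation of Proposition \ref{prop:exact}, with
$(r_0,\dots,r_4)=(1,3,6,3,1)$, gives
\[
N^{\Delta,1}(y)=8s+30,\qquad N^{\Delta,2}(y)=28s^2+175s+320,
\]
which confirms these values.
\end{ex}

\appendix
\section{Calculations on lattice polygons}\label{app}

\begin{prop}\label{prop:adm}
A $\delta$-round polygon is admissible in any coordinates which minimize its
height $M$.
\end{prop}

\begin{proof}
By minimality, $x-kh$ varies by at least $M$ on $\Delta$ for every integer $k$.
Suppose that at some height $h$ the left and right sides have supporting lines
of slants $\alpha\le\beta$, and put $\tau=\beta-\alpha$. Then $\ch(h)\ge\tau h$.
If $[\alpha,\beta]$ contains an integer $k$, then $M\le\ch(h)+\tau(M-h)$. Using
the first inequality if $\tau\ge1$ and the second otherwise, we get
\begin{equation}\label{eq:int}
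\ch(h)\ge h.
\end{equation}
If it contains no integer, shear so that $0<\alpha\le\beta<1$. Taking $k=0,1$
gives
\[
M\le\ch(h)+\beta(M-h)+\alpha h,\qquad M\le\ch(h)+(1-\alpha)(M-h)+(1-\beta)h.
\]
Their sum gives $\ch(h)\ge\tau h+(1-\tau)M/2$. So in both cases
\begin{equation}\label{eq:half}
\ch(h)\ge\min(h,M/2).
\end{equation}

(a) A side together with the steps just before and after it turns through at
least $180^\circ$. If the side had fewer than $\delta$ steps, this would violate
roundness at its endpoints.

(b) Suppose that the bottom is narrow. By roundness, the $\delta$th step from the
bottom has smaller slant on the left than on the right. So $\ch$ is strictly
increasing on $[0,\delta]$. If the top is narrow too, then $\ch$ is strictly
decreasing on $[M-\delta,M]$, and $M\ge2\delta$.

Let $\alpha<\beta$ be the slants of the sides just below height $\delta$. To
prove $\ch(\delta)\ge\delta$, we may assume by \eqref{eq:int} that
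$0<\alpha<\beta<1$. Write the sides as graphs $x_L(h)$ and $x_R(h)$. Let
$i<\delta$ be the least height above which the left side has positive slant. Let
$i'<\delta$ be the least height above which the right side has slant less than
$1$. The map $(x,h)\mapsto(h-x,h)$ exchanges these, so we may assume $i'\le i$.

The minimum of $x$ on $\Delta$ is $x_L(i)$. The lowest $\delta$ steps on the
right have positive slant, so $x$ attains its maximum after them. At least
$\delta-i'$ of them lie above height $i'$, and each upward step $(b,a)$ on the
right above that height has $b\le a-1$. So the maximum of $x$ is at most
\[
x_R(i')+(M-i')-(\delta-i')\le x_R(i)+M-\delta.
\]
Hence $M\le\ch(i)+M-\delta$, and $\ch(\delta)\ge\ch(i)\ge\delta$. The top is
symmetric.

(c) Both sides are straight on $[j-1,j+1]$. By symmetry we may assume that $\ch$
is weakly increasing there. By (b) and concavity no row is empty, so if (c) fails
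then $r_{j\pm1}=1$. Thus $\ch(j+1)<2$, and \eqref{eq:half} gives $M\le3$. So one
of the rows $j\pm1$ is the top or bottom, and has chord of length $0$. It must be
the bottom, so $j=1$. But then $\ch(2)=2\ch(1)\ge2$, a contradiction.
\end{proof}

The \textbf{inner} edges of an arc are its edges other than the first and last.

\begin{lem}\label{lem:close}
Let $A$ be a convex lattice arc which turns clockwise through less than
$180^\circ$. Let $V$ be a finite set of primitive vectors outside the closed cone
spanned by its steps. Then $A$ lies in the boundary of a lattice polygon which has
an edge in each direction of $V$, and whose edges, apart from the inner edges of
$A$, are longer than any given bound.
\end{lem}

\begin{proof}
Add to $V$ the first and last directions of $A$, and enough other primitive
vectors outside the cone that $V$ generates $\ZZ^2$ and positively spans the
plane. Write the negative of the sum of the steps of $A$ as an integer combination
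of $V$. Adding a large multiple of a linear relation with positive integer
coefficients makes all coefficients as large as we wish. Now arrange these steps
and those of $A$ in clockwise order.
\end{proof}

\section*{Index of notation}

\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$N^{\Delta,\delta}$, $\cN^\Delta$, $[n]$, $t$ & Notation \ref{notn:N} &
$\Lambda^L_K$, $\Lambda^R_K$, $F_j$, $U_j$ & Notation \ref{notn:F}\\
$\Lambda(\Gamma)$, $\lambda$, $Z$, $C$, $x_i$ & Definition \ref{defn:Lambda} &
$X_K$, $H_K$, $\Jac$, $\Pi_S$ & \S\ref{sec:lagrange}\\
$C_E$, $\ell(E)$ & Definition \ref{defn:run} &
$\ch(h)$, foot, head & \S\ref{sec:deviation}\\
$c_\Gamma$, $r_j$, $r(S)$, $\Gamma_L$, $\Gamma_R$ & \S\ref{sec:paths} &
$z(\sigma)$, $c(\Sigma)$ & \S\ref{sec:proof}
\end{tabular}
\end{center}

\end{document}
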